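\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\def\CH{{\mathcal{H}}}
\def\CI{{\mathcal{I}}}
\def\CS{{\mathcal{S}}}
\def\Aut{\mathrm{Aut}}
\def\Der{\mathrm{Der}}
\def\End{\mathrm{End}}
\def\HH{H\!H}
\def\Hom{\mathrm{Hom}}
\def\IDer{\mathrm{IDer}}
\def\Ind{\mathrm{Ind}}
\def\Out{\mathrm{Out}}
\def\Res{\mathrm{Res}}
\def\tenk{\otimes_k}

\title[Derivations on symmetric group algebras]
{On the integrability of derivations on symmetric group algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $B$ be a block of a symmetric group algebra $kS_n$ over a field of
prime characteristic $p$. We decide when the automorphism group scheme
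of $B$ is smooth: this holds for every block if $p$ is odd, and only
for blocks of defect zero if $p=2$. For odd $p$ we deduce this from an
explicit basis of $\HH^1(kS_n)$, represented by integrable derivations
which arise from polynomial substitutions in the Jucys--Murphy
elements. The same substitutions yield generators for the identity
component of the automorphism group of $kS_n$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $k$ is a field of prime characteristic $p$. A derivation
$D$ on a finite-dimensional $k$-algebra $A$ is {\it integrable} if some
$k[[t]]$-algebra automorphism of $A[[t]]$ is congruent to
$\mathrm{Id}+tD$ modulo $t^2$. Farkas, Geiss and Marcos showed in
\cite[Theorem 1.2]{FGM} that the automorphism group scheme of $A$ is
smooth if and only if all derivations on $A$ are integrable. Our main
result settles the question of smoothness for all blocks of symmetric
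groups.

\begin{Theorem} \label{smooth-thm}
Let $n$ be a positive integer and let $B$ be a block of $kS_n$.
\begin{enumerate}
\item[\rm (i)]
If $p$ is odd, then every derivation on $kS_n$ and every derivation on
$B$ is integrable. In particular, the automorphism group schemes of
$kS_n$ and of $B$ are smooth.

\item[\rm (ii)]
If $p=2$, then the automorphism group scheme of $B$ is smooth if and
only if $B$ has defect zero.
\end{enumerate}
\end{Theorem}

It was asked in \cite{FGM} whether a group algebra $kG$ must have a
nonintegrable derivation as soon as $p$ divides the order of the finite
group $G$. Briggs and Rubio y Degrassi \cite[Theorem 8]{BR} found that
$kS_p$ is an exception for odd $p$, using a derived equivalence between
its principal block and a Nakayama algebra. This is the case $n=p$ of
Theorem \ref{smooth-thm} (i); to our knowledge the case of general $n$
has remained open. For blocks with abelian defect groups, the derived
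equivalences of Chuang and Rouquier \cite{CR} allow one to pass to a
group with a normal Sylow $p$-subgroup, but no such reduction is
available for blocks of weight at least $p$. The proof of Theorem
\ref{smooth-thm}, given in Section \ref{proofs-Section}, works directly
in $kS_n$ and treats all weights at once.

\medskip
In order to describe the derivations involved, we denote by
$s_r=(r\ r+1)$, $1\leq r<n$, the Coxeter generators of $S_n$ and by
$$x_r=(1\ r)+(2\ r)+\cdots+(r-1\ r)\qquad (1\leq r\leq n)$$
the Jucys--Murphy elements in $kS_n$. These commute with each other,
and $x_1=0$. For any positive integer $j$ we set
$$f_j(X)=(X^p-X)^j\ ,\qquad
q_j(U,V)=\frac{f_j(U)-f_j(V)}{(U-V)(U-V+1)}\ .$$
Since $f_j(X+1)=f_j(X)$, the numerator vanishes for $V=U$ and for
$V=U+1$. Thus $q_j$ is a polynomial, of total degree $pj-2$. Let $\CI$
be the set of pairs $(j,\mu)$ in which $j$ is a positive integer with
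$pj\leq n$ and $\mu$ is a partition of $n-pj$. For $(j,\mu)\in\CI$ we
denote by $K_{j,\mu}\in Z(kS_n)$ the sum of all permutations whose cycle
type is obtained from $\mu$ by adding $pj$ parts equal to $1$.

\begin{Theorem} \label{basis-thm}
For every positive integer $j$ there is a unique derivation $D_j$ on
$kS_n$ such that
$$D_j(s_r)=q_j(x_r,x_{r+1})(1-s_r)\qquad (1\leq r<n)\ .$$
These derivations have the following properties.
\begin{enumerate}
\item[\rm (i)]
The derivation $D_j$ is integrable, and $D_j(x_r)=f_j(x_r)$ for
$1\leq r\leq n$.

\item[\rm (ii)]
We have $[D_i,D_j]=(i-j)D_{i+j-1}$ for all $i$, $j\geq 1$.

\item[\rm (iii)]
The classes of the derivations $K_{j,\mu}D_j$, with $(j,\mu)\in\CI$,
are linearly independent in $\HH^1(kS_n)$. If $p$ is odd, then they
form a $k$-basis of $\HH^1(kS_n)$.
\end{enumerate}
\end{Theorem}

The dimension of $\HH^1(kS_n)$ is known from the centraliser
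decomposition; see \cite{BR}, and see \cite{BKL} for the individual
blocks. That decomposition gives no means of integrating a class, and
this is what the representatives in Theorem \ref{basis-thm} provide.
They are constructed in Section \ref{Hecke-Section}, and statement
(iii) is proved in Section \ref{proofs-Section}. For $p=2$ we do not
determine the space of all integrable derivations.

\medskip
The construction is a change of variables in a localised degenerate
affine Hecke algebra. This technique goes back to Lusztig \cite{Lu},
and it underlies the isomorphism between $kS_n$ and a cyclotomic quiver
Hecke algebra in \cite{BK} and \cite{Ro}. The relations in Theorem
\ref{basis-thm} (ii) are those of the nonnegative part of the Witt
algebra. Derivations which act by vector fields on the polynomial
generators of nilHecke and quiver Hecke algebras have been used in
categorification; see for instance \cite{KQ} and \cite{GL}.

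\medskip
The formal automorphisms which integrate the $D_j$ can be specialised
to automorphisms of $kS_n$. This leads to the following description,
also proved in Section \ref{proofs-Section}.

\begin{Theorem} \label{Aut-thm}
Assume that $p$ is odd and that $k$ is algebraically closed. For every
positive integer $j$ there is a Zariski open neighbourhood $Z_j$ of $0$
in $Z(kS_n)$ such that for $z\in Z_j$ the assignment
$$s_r\ \mapsto\ 1+
\frac{1+z(x_r-x_{r+1})\,q_j(x_r,x_{r+1})}
{1+z(x_r-x_{r+1}+1)\,q_j(x_r,x_{r+1})}\,(s_r-1)$$
defines an algebra automorphism $\psi_{j,z}$ of $kS_n$. The identity
component of the algebraic group $\Aut(kS_n)$ is generated by the inner
automorphisms and the $\psi_{j,z}$ with $pj\leq n$ and $z\in Z_j$. We
have
$$\dim\,\Out(kS_n)=\sum_{1\leq j\leq n/p}\pi(n-pj)\ ,$$
where $\pi(m)$ is the number of partitions of $m$.
\end{Theorem}

We illustrate these results in Section \ref{examples-Section}.

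\section{On integrable derivations and centralisers}

We recall a few standard facts. Let $A$ be a finite-dimensional
$k$-algebra, with centre $Z(A)$ and Jacobson radical $J(A)$. We write
$\Der(A)$ and $\IDer(A)$ for the $Z(A)$-modules of derivations and of
inner derivations on $A$, and we identify $\HH^1(A)$ with
$\Der(A)/\IDer(A)$. A $k$-algebra homomorphism $\alpha:A\to A[[t]]$
which is the identity modulo $t$ extends uniquely to a $k[[t]]$-algebra
automorphism of $A[[t]]$. If $\alpha(a)\equiv a+tD(a)$ modulo $t^2$ for
all $a\in A$, then we say that $\alpha$ {\it integrates} $D$. The first
two lemmas are well-known; see \cite{FGM} and \cite{BR} for background.

\begin{Lemma} \label{module-Lemma}
The integrable derivations on $A$ form a $Z(A)$-submodule of $\Der(A)$
containing $\IDer(A)$. If all derivations on $A$ are integrable, then
so are all derivations on any block of $A$.
\end{Lemma}

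\begin{proof}
Composing automorphisms of $A[[t]]$ adds the derivations they
integrate, and conjugation by $1+tc$ integrates $[c,-]$. Suppose that
$\alpha$ integrates $D$, and write $\alpha(a)=\sum_i\alpha_i(a)t^i$.
That $\alpha$ is multiplicative means that
$\alpha_m(ab)=\sum_{i=0}^m\alpha_i(a)\alpha_{m-i}(b)$ for all $m$. For
$z\in Z(A)$ the maps $z^i\alpha_i$ satisfy the same equations. Hence
\begin{equation} \label{alphaz}
a\ \mapsto\ \sum_{i\geq 0}z^i\alpha_i(a)t^i
\end{equation}
is an algebra homomorphism, and it integrates $zD$.

If $e$ is a central idempotent of $A$, then $e$ and $\alpha(e)$ are
commuting idempotents which agree modulo $t$, so they are equal. Thus
$\alpha$ maps $Ae$ to $Ae[[t]]$. Any derivation on $Ae$ extends by zero
on $A(1-e)$ to a derivation on $A$, and this yields the last statement.
\end{proof}

\begin{Lemma} \label{radical-Lemma}
An integrable derivation on $A$ maps $J(A)$ to $J(A)$.
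\end{Lemma}

\begin{proof}
The ring $(A/J(A))[[t]]$ is a product of matrix rings over domains, so
it has no nonzero nilpotent ideal. Therefore $J(A)[[t]]$ is the largest
nilpotent ideal of $A[[t]]$, and it is stable under all automorphisms.
Now compare coefficients of $t$.
\end{proof}

Let $G$ be a finite group and $D$ a derivation on $kG$. For $h\in G$
set $\gamma_D(h)=D(h)h^{-1}$. The product rule takes the form
\begin{equation} \label{cocycle}
\gamma_D(hh')=\gamma_D(h)+h\gamma_D(h')h^{-1}\ .
\end{equation}
For commuting elements $g$, $h\in G$ we denote by
$\langle D;g,h\rangle$ the coefficient of $g$ in $\gamma_D(h)$. The
next lemma is part of the centraliser decomposition of Hochschild
cohomology \cite[Theorem 2.11.2]{Be}.

\begin{Lemma} \label{centraliser-Lemma}
Let $D$ be a derivation on $kG$.
\begin{enumerate}
\item[\rm (i)]
For $g\in G$ the map $\langle D;g,-\rangle$ is a homomorphism from
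$C_G(g)$ to the additive group of $k$.

\item[\rm (ii)]
The scalar $\langle D;g,h\rangle$ depends only on the $G$-conjugacy
class of the pair $(g,h)$.

\item[\rm (iii)]
The derivation $D$ is inner if and only if $\langle D;g,h\rangle=0$
for all commuting $g$, $h$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Statement (i) is clear from (\ref{cocycle}). If $y\in G$ and
$h'=yhy^{-1}$, then (\ref{cocycle}) gives
$$\gamma_D(h')=y\gamma_D(h)y^{-1}+\gamma_D(y)-h'\gamma_D(y)h'^{-1}\ .$$
Since $ygy^{-1}$ commutes with $h'$, its coefficients in the last two
terms cancel. This proves (ii). The map $D\mapsto\gamma_D$ identifies
$\HH^1(kG)$ with $H^1(G,kG)$, where $G$ acts on $kG$ by conjugation.
The span of the conjugacy class of $g$ is the permutation module on
$G/C_G(g)$. Shapiro's isomorphism from its first cohomology to
$\Hom(C_G(g),k)$ restricts a cocycle to $C_G(g)$ and takes the
coefficient of $g$. This proves (iii).
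\end{proof}

\section{Substitutions in the degenerate affine Hecke algebra}
\label{Hecke-Section}

Set $P=k[X_1,\ldots,X_n]$, and let $F$ be its field of fractions. For
$1\leq r<n$ set $\delta_r=X_r-X_{r+1}$, and let $\sigma_r$ be the
automorphism of $F$ which exchanges $X_r$ and $X_{r+1}$ and fixes the
other variables. The {\it degenerate affine Hecke algebra} $\CH$ is
generated by $P$ and $kS_n$, subject to the relations
$$s_rX_{r+1}=X_rs_r+1\ ,\qquad s_rX_i=X_is_r\quad (i\neq r,\ r+1)\ .$$
It is free as a left $P$-module, with basis $S_n$; see
\cite[Theorem 3.2.2]{Kl}. The relations imply that
\begin{equation} \label{commutation}
s_r\varphi=\sigma_r(\varphi)s_r+
\frac{\sigma_r(\varphi)-\varphi}{\delta_r}\qquad (\varphi\in P)\ .
\end{equation}
There is an algebra homomorphism $\rho:\CH\to kS_n$ which is the
identity on $kS_n$ and sends $X_r$ to $x_r$. Its kernel is the ideal
generated by $X_1$, because the equations $X_{r+1}=s_rX_rs_r+s_r$ show
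that $\CH/\CH X_1\CH$ is spanned by the image of $S_n$.

Let $\CS$ be the algebra of $k$-linear operators on $F$ generated by
the $\sigma_r$ and the multiplications by elements of $F$. By
Dedekind's lemma, $\CS$ is the skew group algebra
$\bigoplus_{w\in S_n}F\sigma_w$, where $\sigma_w$ permutes the
variables according to $w$. We use the following standard embedding
(cf.\ \cite{Lu}).

\begin{Lemma} \label{embedding-Lemma}
There is an injective algebra homomorphism $\CH\to\CS$ which is the
identity on $P$ and sends $s_r$ to
$$1+\frac{\delta_r+1}{\delta_r}\,(\sigma_r-1)\ .$$
\end{Lemma}

\begin{proof}
By (\ref{commutation}), the displayed operator describes the action of
$s_r$ on the induced module $\CH\otimes_{kS_n}k\cong P$. An element of
$\CS$ is linear over the field of symmetric rational functions, and $P$
spans $F$ over that field. Thus an element of $\CS$ is determined by
its restriction to $P$, and so the defining relations of $\CH$ hold in
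$\CS$. The image of $w\in S_n$ is a nonzero $F$-multiple of $\sigma_w$
plus an $F$-linear combination of elements $\sigma_v$ with $v$ of
smaller Coxeter length. These images are therefore linearly independent
over $F$, which proves injectivity.
\end{proof}

\begin{Proposition} \label{formal-Prop}
Let $j$ be a positive integer. There is a $k$-algebra homomorphism
$\alpha^{(j)}:kS_n\to kS_n[[t]]$ such that
$$\alpha^{(j)}(s_r)=1+
\frac{1+t(x_r-x_{r+1})\,q_j(x_r,x_{r+1})}
{1+t(x_r-x_{r+1}+1)\,q_j(x_r,x_{r+1})}\,(s_r-1)\qquad (1\leq r<n)\ .$$
It satisfies $\alpha^{(j)}(x_r)=x_r+tf_j(x_r)$ for $1\leq r\leq n$.
\end{Proposition}

\begin{proof}
We regard $\CH$ as a subalgebra of $\CS$ by Lemma
\ref{embedding-Lemma}. The substitution $X_i\mapsto X_i+tf_j(X_i)$
defines a homomorphism $P\to F[[t]]$ which is the inclusion modulo $t$.
It sends nonzero polynomials to units, and hence it extends to $F$. As
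it commutes with permutations of the variables, it extends further to
an algebra homomorphism $\beta:\CS\to\CS[[t]]$ fixing all $\sigma_w$.

Fix $r$, and write $\delta=\delta_r$ and $q=q_j(X_r,X_{r+1})$. By the
definition of $q_j$ we have $\beta(\delta)=\delta+t\delta(\delta+1)q$,
and therefore
$$\beta(\delta)=\delta\,(1+t(\delta+1)q)\ ,\qquad
\beta(\delta+1)=(\delta+1)(1+t\delta q)\ .$$
Applying $\beta$ to $s_r-1=(\delta+1)\delta^{-1}(\sigma_r-1)$ yields
$$\beta(s_r-1)=\frac{1+t\delta q}{1+t(\delta+1)q}\,(s_r-1)\ .$$
The fraction on the right belongs to $P[[t]]$. Thus $\beta$ maps the
generators of $\CH$, and hence all of $\CH$, into $\CH[[t]]$. Applying
$\rho$ to coefficients, we obtain a homomorphism $\CH\to kS_n[[t]]$. It
sends $X_r$ to $x_r+tf_j(x_r)$. In particular it annihilates $X_1$,
since $x_1=0$ and $f_j(0)=0$. It therefore factors through $\rho$, and
the induced homomorphism $\alpha^{(j)}$ is as stated.
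\end{proof}

\begin{proof}[Proof of Theorem \ref{basis-thm} {\rm (i)} and {\rm (ii)}]
Expanding the fraction in Proposition \ref{formal-Prop} gives
$$\alpha^{(j)}(s_r)\equiv s_r+t\,q_j(x_r,x_{r+1})(1-s_r)\pmod{t^2}\ .$$
Thus $\alpha^{(j)}$ is the identity modulo $t$, and it integrates a
derivation $D_j$ with the required values on the $s_r$ and the $x_r$.
Uniqueness holds because the $s_r$ generate $kS_n$.

The coefficient of $t$ in the homomorphism $\beta$ above is the
derivation $\tilde D_j$ on $\CS$ which annihilates the $\sigma_w$ and
sends each $X_r$ to $f_j(X_r)$; it is determined by these values. It
preserves $\CH$, and $\rho\circ\tilde D_j=D_j\circ\rho$ on $\CH$. Since
the derivative of $X^p-X$ is $-1$, we have
$f_if_j'-f_jf_i'=(i-j)f_{i+j-1}$. Hence
$[\tilde D_i,\tilde D_j]=(i-j)\tilde D_{i+j-1}$, and applying $\rho$
gives (ii).
\end{proof}

\section{Proofs of Theorems \ref{smooth-thm}, \ref{basis-thm} and
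\ref{Aut-thm}} \label{proofs-Section}

For $m\leq n$ we regard $S_m$ as the subgroup of $S_n$ fixing
$m+1,\ldots,n$, and we set $c_m=s_1s_2\cdots s_{m-1}$, an $m$-cycle in
$S_m$. For $g\in S_n$ let $|g|$ be the least number of transpositions
with product $g$; equivalently, $n-|g|$ is the number of orbits of $g$.
This function is constant on conjugacy classes, and it is at most $m-1$
on $S_m$. We have $|gh|\leq|g|+|h|$, with equality if $g$ and $h$ have
disjoint supports. Let $L_d$ be the subspace of $kS_n$ spanned by all
$g$ with $|g|\leq d$, so that $L_dL_e\subseteq L_{d+e}$. This is the
filtration used by Farahat and Higman \cite{FH} to study the centre.
We abbreviate $\gamma_j=\gamma_{D_j}$.

\begin{Lemma} \label{support-Lemma}
For $j\geq1$, $m\leq n$ and $h\in S_m$ we have
$\gamma_j(h)\in kS_m\cap L_{pj-1}$.
\end{Lemma}

\begin{proof}
Let $r<m$. The elements $x_r$, $x_{r+1}$ and $s_r-1$ lie in
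$kS_m\cap L_1$, and $q_j$ has degree $pj-2$. Thus
\begin{equation} \label{gamma-s}
\gamma_j(s_r)=q_j(x_r,x_{r+1})(s_r-1)
\end{equation}
lies in $kS_m\cap L_{pj-1}$. This subspace is stable under conjugation
by $S_m$, so (\ref{cocycle}) extends the statement from the generators
to all of $S_m$.
\end{proof}

\begin{Lemma} \label{cycle-Lemma}
If $m=pj\leq n$, then $\langle D_j;c_m,c_m\rangle=-1$.
\end{Lemma}

\begin{proof}
Write $c_m=ws$, where $w=c_{m-1}$ and $s=s_{m-1}$, and set
$q=q_j(x_{m-1},x_m)$. By (\ref{cocycle}) and (\ref{gamma-s}) we have
$$\gamma_j(c_m)=\gamma_j(w)+w(qs-q)w^{-1}\ .$$
The $m$-cycle $c_m$ occurs neither in $\gamma_j(w)\in kS_{m-1}$ nor in
$wqw^{-1}\in L_{m-2}$. Hence $\langle D_j;c_m,c_m\rangle$ is the
coefficient of $w^{-1}c_mw=sw$ in $qs$, that is, the coefficient of
$v=sws$ in $q$.

The permutation $v$ has exactly two orbits on $\{1,\ldots,m\}$, namely
$\{m-1\}$ and $\{1,\ldots,m-2,m\}$. Since $|v|=m-2$, only the monomials
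$x_{m-1}^ax_m^b$ with $a+b=m-2$ can contribute to its coefficient in
$q$. Suppose that $v$ is a product of $m-2$ transpositions in $S_m$,
and view these as the edges of a graph on $\{1,\ldots,m\}$. This graph
has at least two connected components, and each component is a union of
orbits of $v$. Thus the components are the two orbits. In particular
none of the transpositions moves $m-1$, and so only the monomial
$x_m^{m-2}$ contributes. For the same reason, a summand
$(i_1\ m)(i_2\ m)\cdots(i_{m-2}\ m)$ of $x_m^{m-2}$ can be equal to $v$
only if $i_1,\ldots,i_{m-2}$ is an ordering of $1,\ldots,m-2$. In that
case, composing from right to left, the summand is the cycle
$(m\ i_{m-2}\ \cdots\ i_1)$, and exactly one ordering gives $v$.

It follows that $\langle D_j;c_m,c_m\rangle$ is the coefficient of
$V^{m-2}$ in
$$q_j(0,V)=-\frac{f_j(V)}{V(V-1)}\ .$$
This coefficient is $-1$, because $f_j$ is monic of degree $m$.
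\end{proof}

For each $(j,\mu)\in\CI$ we choose a permutation $h_{j,\mu}$ of
$\{pj+1,\ldots,n\}$ of cycle type $\mu$, regarded as an element of
$S_n$. Then $K_{j,\mu}$ is the sum of the $S_n$-conjugates of
$h_{j,\mu}$. We set
$$g_{j,\mu}=c_{pj}h_{j,\mu}\ ,\qquad
d(j,\mu)=|g_{j,\mu}|=pj-1+|h_{j,\mu}|\ .$$
By Lemma \ref{centraliser-Lemma} (iii), the formula
$$\lambda_{j,\mu}(D)=\langle D;g_{j,\mu},c_{pj}\rangle$$
defines a linear form $\lambda_{j,\mu}$ on $\HH^1(kS_n)$.

\begin{Lemma} \label{detect-Lemma}
Assume that $p$ is odd. A derivation $D$ on $kS_n$ which satisfies
$\lambda_{j,\mu}(D)=0$ for all $(j,\mu)\in\CI$ is inner.
\end{Lemma}

\begin{proof}
Let $g\in S_n$. Its centraliser is a direct product of wreath products
$C_m\wr S_a$, so it is generated by the cycles of $g$ together with
involutions. The homomorphism $\langle D;g,-\rangle$ annihilates all
elements of order prime to $p$. These include the involutions and the
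cycles of length prime to $p$. If $c$ is a cycle of $g$ of length $pj$,
then the pair $(g,c)$ is conjugate to $(g_{j,\mu},c_{pj})$ for some
$\mu$, and hence $\langle D;g,c\rangle=0$ by Lemma
\ref{centraliser-Lemma} (ii). Thus $\langle D;g,-\rangle$ is zero for
every $g$, and Lemma \ref{centraliser-Lemma} (iii) applies.
\end{proof}

\begin{Proposition} \label{triangular-Prop}
Let $(i,\nu)$, $(j,\mu)\in\CI$, and set
$M=\lambda_{i,\nu}(K_{j,\mu}D_j)$.
\begin{enumerate}
\item[\rm (i)]
If $d(i,\nu)>d(j,\mu)$, then $M=0$.

\item[\rm (ii)]
If $d(i,\nu)=d(j,\mu)$ and $i<j$, then $M=0$.

\item[\rm (iii)]
If $d(i,\nu)=d(j,\mu)$ and $i=j$, then $M=-1$ for $\nu=\mu$, and $M=0$
for $\nu\neq\mu$.
\end{enumerate}
\end{Proposition}

\begin{proof}
By definition, $M$ is the coefficient of $g_{i,\nu}$ in
$K_{j,\mu}\gamma_j(c_{pi})$. Lemma \ref{support-Lemma} shows that
$\gamma_j(c_{pi})$ lies in $L_{pj-1}$ and in
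$kS_{pi}\subseteq L_{pi-1}$. Thus $M\neq0$ forces
$$d(i,\nu)\ \leq\ |h_{j,\mu}|+p\cdot\min(i,j)-1\ \leq\ d(j,\mu)\ .$$
The second inequality is strict if $i<j$. This proves (i) and (ii).

Under the hypotheses of (iii) we have $|h_{j,\nu}|=|h_{j,\mu}|$.
Consider a factorisation $g_{j,\nu}=yu$ with $y$ conjugate to
$h_{j,\mu}$ and $u\in S_{pj}$. Then $y=(c_{pj}u^{-1})h_{j,\nu}$ is a
product of two permutations with disjoint supports, and so
$$|h_{j,\mu}|=|y|=|c_{pj}u^{-1}|+|h_{j,\nu}|\ .$$
It follows that $u=c_{pj}$ and $y=h_{j,\nu}$. Since $h_{j,\nu}$ is
conjugate to $h_{j,\mu}$ precisely when $\nu=\mu$, there is no such
factorisation for $\nu\neq\mu$, and there is exactly one for $\nu=\mu$.
In the latter case $M=\langle D_j;c_{pj},c_{pj}\rangle=-1$ by Lemma
\ref{cycle-Lemma}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{basis-thm} {\rm (iii)}]
Order the pairs $(j,\mu)\in\CI$ by increasing $d(j,\mu)$, then by
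decreasing $j$, and then arbitrarily. By Proposition
\ref{triangular-Prop}, the square matrix with entries
$\lambda_{i,\nu}(K_{j,\mu}D_j)$ is triangular, with all diagonal
entries equal to $-1$. Thus the classes of the $K_{j,\mu}D_j$ are
linearly independent. If $p$ is odd, then $\dim_k\HH^1(kS_n)\leq|\CI|$
by Lemma \ref{detect-Lemma}, so these classes form a basis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{smooth-thm}]
Every field is a splitting field for $S_n$, and smoothness is
unaffected by field extensions. For the statements on smoothness we may
therefore take $k$ algebraically closed, and by
\cite[Theorem 1.2]{FGM} we only need to decide whether all derivations
are integrable.

Let $p$ be odd, with $k$ arbitrary. By Theorem \ref{basis-thm}, the
$Z(kS_n)$-module $\Der(kS_n)$ is generated by inner derivations and the
integrable derivations $D_j$. Statement (i) now follows from Lemma
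\ref{module-Lemma}.

Let $p=2$. A block of defect zero is a matrix algebra, so all of its
derivations are inner. Suppose that $B$ has positive defect, or
equivalently, weight $w>0$. Let $\epsilon:S_n\to\mathbb{F}_2\subseteq k$
be the additive homomorphism with kernel the alternating group $A_n$.
Then $\Delta(g)=\epsilon(g)g$ defines a derivation on $kS_n$. Like any
derivation, it annihilates central idempotents, so it restricts to $B$.
Assume that this restriction is integrable. By Lemma
\ref{radical-Lemma} it induces a derivation on the split semisimple
algebra $B/J(B)$, which is necessarily inner. Let $T$ be a simple
$B$-module, with structural homomorphism $\tau:kS_n\to\End_k(T)$. Then
$\tau(\Delta(a))=[\theta,\tau(a)]$ for some $\theta\in\End_k(T)$ and
all $a\in kS_n$. The module
$\Ind_{A_n}^{S_n}\Res_{A_n}^{S_n}(T)\cong T\tenk k[S_n/A_n]$ affords
the representation
$$g\ \mapsto\
\begin{pmatrix}\tau(g)&\tau(\Delta(g))\\ 0&\tau(g)\end{pmatrix}\ ,$$
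and conjugation by
$\left(\begin{smallmatrix}1&-\theta\\0&1\end{smallmatrix}\right)$ shows
that it is isomorphic to $T\oplus T$. Thus all simple $B$-modules are
relatively $A_n$-projective, so their vertices lie in $A_n$. However,
every block has a simple module whose vertices are the defect groups of
the block (see \cite[Chapter 6]{Li}). A Sylow $2$-subgroup of $S_{2w}$
is a defect group of $B$ (see \cite[Section 6.2]{JK}), and it contains
a transposition. This contradiction proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Aut-thm}]
Set $A=kS_n$, and fix $j$. For $z\in Z(A)$ let $N_z(t)\in k[t]$ be the
product, over $1\leq r<n$, of the determinants of left multiplication
on $A[t]$ by the elements
$$1+tz(x_r-x_{r+1}+1)\,q_j(x_r,x_{r+1})\ .$$
We have $N_z(0)=1$, and these elements are invertible in the subalgebra
$A\tenk k[t,N_z(t)^{-1}]$ of $A[[t]]$. Apply the construction
(\ref{alphaz}) to $\alpha^{(j)}$. The resulting homomorphism is given
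on the $s_r$ by the formula of Proposition \ref{formal-Prop} with $tz$
in place of $t$, so its image lies in that subalgebra. If
$N_z(1)\neq0$, then setting $t=1$ yields an algebra endomorphism
$\psi_{j,z}$ of $A$ with the stated values on the $s_r$.

The map $z\mapsto\psi_{j,z}$ is a morphism of varieties from an open
neighbourhood of $0$ in $Z(A)$ to $\End_k(A)$, and it sends $0$ to the
identity. Hence $\psi_{j,z}$ is an automorphism for all $z$ in some
open neighbourhood $Z_j$ of $0$. The differential of this morphism at
$0$ sends $z\in Z(A)$ to $zD_j$. Similarly, conjugation defines a
morphism $A^\times\to\Aut(A)$ whose differential at $1$ has image
$\IDer(A)$.

Let $G$ be the subgroup of $\Aut(A)$ generated by the images of
$A^\times$ and of the $Z_j$ with $pj\leq n$. These varieties are
irreducible and their images contain the identity, so $G$ is closed and
connected by \cite[Proposition 7.5]{Hu}. The Lie algebra of $G$
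contains the images of the above differentials, and these span
$\Der(A)$ by Theorem \ref{basis-thm}. Since the Lie algebra of
$\Aut(A)$ is contained in $\Der(A)$, we obtain
$$\dim_k\Der(A)\ \leq\ \dim G\ \leq\ \dim\Aut(A)\ \leq\
\dim_k\Der(A)\ .$$
Thus $G$ is the identity component of $\Aut(A)$. The group of inner
automorphisms has dimension $\dim_kA-\dim_kZ(A)=\dim_k\IDer(A)$.
Consequently $\dim\Out(A)=\dim_k\HH^1(A)=|\CI|$, which is the stated
sum.
\end{proof}

\begin{Remark}
By Theorem \ref{smooth-thm} and Lemma \ref{radical-Lemma}, for odd $p$
every derivation on $kS_n$ preserves $J(kS_n)$, and hence each of its
powers. For $p=2$ the proof of Theorem \ref{smooth-thm} (ii) shows that
$\Delta$ does not preserve the radical of any block of positive defect.
\end{Remark}

\section{Examples} \label{examples-Section}

\begin{Example}
Let $p$ be odd and $n=p$. Then $\CI$ has a single element, and
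$\HH^1(kS_p)$ is spanned by the class of $D_1$. Since
$f_1(U)-f_1(V)=\prod_{a\in\mathbb{F}_p}(U-V-a)$, we have
$$D_1(s_r)=\Bigl(\ \prod_{a=1}^{p-2}(x_r-x_{r+1}-a)\Bigr)(1-s_r)\ .$$
This is a representative of the class which is shown to be integrable
in \cite[Theorem 8]{BR}.
\end{Example}

\begin{Example}
Let $p=3$. The classes of $D_1$, $KD_1$, $K'D_1$ and $D_2$ form a basis
of $\HH^1(kS_6)$, where $K$ is the sum of the transpositions and $K'$
is the sum of the $3$-cycles. The smallest symmetric group with
nonabelian Sylow $3$-subgroups is $S_9$. If $k$ is algebraically
closed, then $\Out(kS_9)$ has dimension $\pi(6)+\pi(3)+\pi(0)=15$.
\end{Example}

Theorem \ref{smooth-thm} (i) carries over to certain wreath products,
among them the Weyl groups of type $B$.

\begin{Proposition}
Assume that $p$ is odd and that $k$ is algebraically closed. Let
$\Gamma$ be a finite group of order prime to $p$. Then every derivation
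on $k(\Gamma\wr S_n)$ is integrable.
\end{Proposition}

\begin{proof}
Consider the class of finite-dimensional algebras all of whose
derivations are integrable. It contains the matrix algebras over $k$,
and it is closed under finite direct products. It is also closed under
tensor products, by Lemma \ref{module-Lemma} and the K\"unneth formula
$$\HH^1(A\tenk A')\cong
(\HH^1(A)\tenk Z(A'))\oplus(Z(A)\tenk\HH^1(A'))\ .$$
Write $k\Gamma\cong\prod_{i=1}^e\End_k(V_i)$. The symmetric group $S_m$
acts on $\End_k(V_i)^{\otimes m}$ through its action on
$V_i^{\otimes m}$. Clifford theory therefore shows that
$k(\Gamma\wr S_n)$ is a direct product of matrix algebras over the
algebras $kS_{n_1}\tenk\cdots\tenk kS_{n_e}$ with $n_1+\cdots+n_e=n$.
Each of these belongs to the above class by Theorem
\ref{smooth-thm} (i).
\end{proof}

\end{document}
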